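\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wot}{\textsc{wot}}

\begin{document}

\title[The isomorphism problem for homogeneous relations]
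{The isomorphism problem for operator algebras with arbitrary homogeneous relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to algebraic isomorphism, the universal operator algebras generated by a commuting row contraction subject to arbitrary homogeneous polynomial relations. Two such algebras are isomorphic exactly when some linear change of variables matches the relations and preserves the row norm, to second order at the scalar points, on the variety of $N\times N$ matrix solutions. Here $N$ depends only on the ideal of relations. For radical ideals $N=1$, which recovers the classification of Davidson, Ramsey and Shalit and of Hartz. In general $N$ can be arbitrarily large, already in four variables. For noncommuting relations we show that all isomorphisms are bounded, and hence that isomorphic algebras are similar. The isomorphism problem turns out to be decidable for commuting relations and undecidable for noncommuting ones. The same results hold for the \wot-closed algebras.
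\end{abstract}

\maketitle

\section{Introduction}

A basic question about a system of polynomial equations is: \emph{how much of the geometry of its solutions is remembered by the algebra that it presents?} Let $I$ be a homogeneous ideal of polynomials in $d$ variables, commuting or not, and consider the equations
\[
p(T_1,\dots,T_d)=0,\qquad p\in I,
\]
where the unknown $T$ is a row contraction on Hilbert space. There is a universal solution, and it generates a norm closed unital algebra $\cA_I$. The isomorphism problem asks when $\cA_I$ and $\cA_J$ are isomorphic.

Davidson, Ramsey and Shalit \cite{DRS} showed that the algebras are isometrically isomorphic precisely when $I$ and $J$ differ by a unitary change of variables. They studied algebraic isomorphism for commuting variables and radical ideals. There the algebras are isomorphic precisely when a linear isomorphism carries the variety $V(J)$ onto $V(I)$ and preserves the length of its vectors. This was proved in \cite{DRS} for varieties called tractable, and by Hartz \cite{Hartz} for all radical homogeneous ideals.

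For other ideals the known criteria are of a different nature. Building on work of Dor-On and Markiewicz \cite{DM}, Kakariadis and Shalit \cite{KS} proved that the algebras are boundedly isomorphic if and only if the associated subproduct systems are similar; see also \cite{HS}. Salomon, Shalit and Shamovich \cite{SSS} expressed this through linear maps that are bi-Lipschitz for a pseudo-hyperbolic distance, defined by the algebra norms, on matrix solutions of all sizes. These theorems reduce the problem to deciding whether a given linear map induces a bounded isomorphism. For radical ideals, that question is the substance of \cite[Section 7]{DRS} and \cite{Hartz}.

The main result of this paper answers it for every homogeneous ideal in commuting variables. We prove that there is an integer $N=N(J)$ such that $\cA_I\cong\cA_J$ if and only if there are an invertible linear map $A$ with $J=\{f\circ A:f\in I\}$ and a constant $C$ such that
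\begin{equation}\label{eq:main}
\big|\,\|AT\|^2-\|T\|^2\,\big|\le C\dist(T,V(J))^2
\end{equation}
for all commuting $N\times N$ matrix solutions $T$ of the equations in $J$. When $N=1$ this says that $A$ preserves length on $V(J)$. For noncommuting variables we remove the boundedness hypothesis from \cite{KS}, and we prove that no comparable finite criterion can be found, since the problem is undecidable.

\medbreak
The paper is arranged as follows. Section \ref{sec:def} fixes notation. Section \ref{sec:mot} linearizes condition \eqref{eq:main} and shows by example why matrices are needed. In Section \ref{sec:sps} we prove that all isomorphisms are bounded, which reduces the problem to linear maps (Theorem \ref{thm:reduction}).

Sections \ref{sec:div} and \ref{sec:lin} contain most of the work. The former converts \eqref{eq:main} into polynomial identities of bounded degree (Proposition \ref{prop:poly}). It uses a division lemma that is uniform over the translates of an ideal. Lemmas of this kind appear in the recent proofs of the Arveson--Douglas conjecture by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT}, and the former also works with translations in the Bargmann--Fock space. We do not use their theorem. In Section \ref{sec:lin} we deform one inner product on $\C^d$ into the other, and bound the derivative of the quotient norms independently of the degree (Theorem \ref{thm:suff}).

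Section \ref{sec:class} assembles the classification (Theorems \ref{thm:linear} and \ref{thm:main}). It also derives Hartz's theorem, a criterion in terms of tangent spaces that covers all ideals in two variables, and a rigidity result. Decidability is treated in Section \ref{sec:dec}, and the \wot-closures in Section \ref{sec:wot}.

\section{Definitions and notation}\label{sec:def}

\subsection{The algebras}
Fix $d<\infty$. Let $P$ be either the free algebra $\C\ip{z_1,\dots,z_d}$, with the norm in which words are orthonormal, or $\C[z]=\C[z_1,\dots,z_d]$, with the Drury--Arveson norm $\|z^\alpha\|^2=\alpha!/|\alpha|!$. The letters $I,J$ denote proper homogeneous ideals of $P$. Using one $d$ for both ideals loses nothing, since a variable can be adjoined to the ring and to the ideal without changing the algebra.

Put $\|f\|_J=\dist(f,J)$, and let $\cF_J$ be the completion of $P/J$ in this norm. Its graded pieces form the subproduct system of $J$. Let $S_i$ be left multiplication by $z_i$ on $\cF_J$. Then $\cA_J$ is the norm closed unital algebra generated by the $S_i$, and $\cL_J$ is its \wot-closure. The commutative algebras are the special case in which the free ideal contains all commutators.

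We use the following facts from \cite{SS}. The algebra $\cA_J$ is a quotient of the noncommutative disc algebra $\mathfrak A_d$. Each element is determined by its homogeneous components, and $\|f(S)\|=\|f\|_J$ for homogeneous $f$.

For $A\in GL_d(\C)$ write $I\circ A=\{f\circ A:f\in I\}$.

\begin{definition}
Let $J=I\circ A$. We call $A$ \emph{admissible for $J$} if there is $C$ with
\[
C^{-1}\|f\|_I\le\|f\circ A\|_J\le C\|f\|_I\qquad(f\in P).
\]
\end{definition}

It is enough to test homogeneous $f$ of large degree. If $A$ is admissible, composition with $A$ is an invertible operator from $\cF_I$ to $\cF_J$. It conjugates $\cA_I$ onto $\cA_J$ and $\cL_I$ onto $\cL_J$.

\subsection{Matrix solutions}
Let $J\subset\C[z]$. Denote by $V_n(J)$ the set of $d$-tuples $T$ of commuting $n\times n$ matrices with $p(T)=0$ for all $p\in J$. A point of $V(J)=V_1(J)$ is identified with a tuple of scalar matrices. Tuples carry the row norm $\|T\|=\|\sum T_iT_i^*\|^{1/2}$.

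For a Hermitian form $h(z,w)=\ip{Hz,w}=\sum h_{ij}z_i\bar w_j$, put $h(T,T')=\sum h_{ij}T_iT_j'^*$. Its norm is at most $\|H\|\,\|T\|\,\|T'\|$. If $h(w,w)=0$, then
\begin{equation}\label{eq:expand}
h(T,T)=h(T-w,T-w)+2\re h(T,w).
\end{equation}
We write $h_A(z,w)=\ip{Az,Aw}-\ip{z,w}$.

\begin{definition}
Let $\cN_n(J)$ be the real vector space of Hermitian forms $h$ for which there is $C$ with
\begin{equation}\label{eq:Nn}
\|\re h(T,w)\|\le C\|T-w\|^2\qquad(T\in V_n(J),\ w\in V(J)).
\end{equation}
These spaces decrease with $n$, as one sees by considering $T\oplus w$. They are finite dimensional, so they stabilize. Let $\cN(J)$ be their intersection, and let $N(J)$ be the least $n$ with $\cN_n(J)=\cN(J)$.
\end{definition}

By \eqref{eq:expand}, $h\in\cN_1(J)$ if and only if $h(w,w)=0$ on $V(J)$. For such $h$ we have $\|h(T,w)\|\le\|H\|\,|w|\,\|T-w\|$. So \eqref{eq:Nn} is automatic when $\|T-w\|\ge\eps|w|$ for a fixed $\eps>0$.

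\subsection{Translates}
For $w\in\C^d$ let $J_w=\{p(w+\zeta):p\in J\}\subset\C[\zeta]$. The sum of the moduli of the coefficients of a polynomial $p$ is denoted $|p|_1$. For polynomials of bounded degree, membership in $J_w$ is given by finitely many polynomial equations in $w$ and the coefficients.

We will use Tarski's theorem \cite[Chapter 5]{BCR} in two forms. A first order statement with real parameters holds over $\mathbb R$ if and only if it holds over any given real closed extension. If the parameters are rational, its truth can be decided by an algorithm.

\section{Motivation and examples}\label{sec:mot}

In this section the variables commute. For a non-radical ideal, a map that preserves length on the variety need not be admissible.

\begin{example}
Let $J=(y^2)\subset\C[x,y]$. The maps $(x,y)\mapsto(x,2y)$ and $(x,y)\mapsto(x+y,y)$ both preserve $J$ and fix $V(J)$ pointwise. The first is admissible. The second is not, because $\|x^n\|_J=1$ while $\|(x+y)^n\|_J^2=n+1$.
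\end{example}

Say that $A$ \emph{preserves length to second order on $V_n(J)$} if \eqref{eq:main} holds for some $C$ and all $T\in V_n(J)$. This is a linear condition on $h_A$.

\begin{lemma}\label{lem:linearize}
An invertible map $A$ preserves length to second order on $V_n(J)$ if and only if $h_A\in\cN_n(J)$. If the constant in one condition is independent of $n$, so is the constant in the other.
\end{lemma}

\begin{proof}
Write $h=h_A$. Either condition gives $h(w,w)=0$ on $V(J)$. Since $\big|\|AT\|^2-\|T\|^2\big|\le\|h(T,T)\|$, \eqref{eq:expand} shows that \eqref{eq:Nn} implies \eqref{eq:main}.

Assume \eqref{eq:main}. In proving \eqref{eq:Nn} we may suppose that $|w|=1$ and $\eps=\|T-w\|<1/2$. Put $L=\ip{T,w}$, so that $\|L-1\|\le\eps$. By homogeneity of $J$, the tuple $T'=L^{-1}T$ lies in $V_n(J)$. The difference $X=T'-w$ satisfies $\|X\|\le4\eps$ and $\ip{X,w}=0$. Hence
\[
\|T'\|^2=1+\|X\|^2,\qquad \ip{AT',AT'}\ge1+2\re h(X,w).
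\]
By \eqref{eq:main}, $2\re h(X,w)\le16(1+C)\eps^2$. As $h(T,w)=L\,h(X,w)=h(X,w)+O(\eps^2)$, we obtain $\re h(T,w)\le C'\eps^2$.

For the lower bound, note that $A^{-1}$ satisfies \eqref{eq:main} on $V_n(J\circ A^{-1})=AV_n(J)$, and that $h_{A^{-1}}(AT,Aw)=-h(T,w)$.
\end{proof}

\begin{example}\label{ex:b}
Fix $b\ge2$. In $\C[z_1,z_2,x,y]$ let
\[
J=(z_2^by-z_1x^b)+(x,y)^{b+1},\qquad A(z_1,z_2,x,y)=(z_1,z_2+y,x,y).
\]
Then $V(J)$ is the plane $x=y=0$. For $T=(Z_1,Z_2,X,Y)$ and $w\in V(J)$ we have $h_A(T,w)=\bar w_2Y$.

Let $T\in V_b(J)$. The matrix $X$ is nilpotent, so $X^b=0$ and $Z_2^bY=0$. If $\|T-w\|<|w_2|$, then $Z_2$ is invertible and $Y=0$. Otherwise $\|\bar w_2Y\|\le\|T-w\|^2$. Thus $h_A\in\cN_b(J)$.

Now let $E$ be the nilpotent Jordan block of size $b+1$, let $\eta>0$ be small, and take
\[
w=(1,\eta^{b-1},0,0),\qquad T=(1,\eta^{b-1},\eta^bE,\eta^bE^b)\in V_{b+1}(J).
\]
Then $\|T-w\|^2\le2\eta^{2b}$, while $\|\re h_A(T,w)\|=\eta^{2b-1}/2$. So $h_A\notin\cN_{b+1}(J)$, and $N(J)>b$. We return to this in Example \ref{ex:noniso}.
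\end{example}

\section{Classification of the algebras by their subproduct systems}\label{sec:sps}

In this section the variables need not commute. The decomposition used in the next proof comes from Davidson and Pitts \cite{DP2}, who proved automatic continuity for automorphisms of the free semigroup algebra $\cL_d$.

\begin{proposition}\label{prop:cont}
Every algebra isomorphism $\varphi$ from a Banach algebra $\mathcal B$ onto $\cA_J$ is bounded.
\end{proposition}

\begin{proof}
Let $\fm_n\subset\cA_J$ consist of the elements whose homogeneous components of degree less than $n$ vanish. It is closed and has finite codimension.

Let $L_1,\dots,L_d$ be the isometries that generate $\mathfrak A_d$. Each $a\in\mathfrak A_d$ has the form $p(L)+\sum_{|\omega|=n}L_\omega a_\omega$, where $\deg p<n$, the sum is over words, and $a_\omega=L_\omega^*(a-p(L))\in\mathfrak A_d$. This is clear for polynomials and follows in general by continuity. Passing to the quotient gives $\fm_n=\sum_{|\omega|=n}S_\omega\cA_J$.

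Therefore $\varphi^{-1}(\fm_n)=\sum_{|\omega|=n}\varphi^{-1}(S_\omega)\mathcal B$ is the range of a bounded operator between Banach spaces. It has finite codimension, so it is closed. Hence the induced map $\mathcal B\to\cA_J/\fm_n$ is continuous. Since $\bigcap\fm_n=0$, the graph of $\varphi$ is closed.
\end{proof}

\begin{theorem}\label{thm:reduction}
For homogeneous ideals $I,J\subset P$ the following are equivalent.
\begin{enumerate}
\item $\cA_I$ and $\cA_J$ are isomorphic as algebras.
\item $\cA_I$ and $\cA_J$ are similar.
\item $J=I\circ A$ for some $A$ that is admissible for $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (1)$\Rightarrow$(3) needs proof. By Proposition \ref{prop:cont} the algebras are boundedly isomorphic. By \cite[Theorem 3.4]{KS} (see also \cite{HS}), their subproduct systems are then similar. This means that there is a graded algebra isomorphism $P/I\to P/J$ which, together with its inverse, is bounded for the norms $\|\cdot\|_I$ and $\|\cdot\|_J$. Its degree one part lifts to an invertible map on linear forms, and this lift is the required $A$.
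\end{proof}

The next lemma turns inadmissible maps into non-isomorphic algebras.

\begin{lemma}\label{lem:rigidify}
Every $J\ne0$ contains a homogeneous ideal $J'$, equal to $J$ in all large degrees, with the following property. For $A\in GL_d(\C)$, the algebras $\cA_{J'\circ A^{-1}}$ and $\cA_{J'}$ are isomorphic if and only if some nonzero scalar multiple of $A$ is admissible for $J$.
\end{lemma}

\begin{proof}
We may assume $d\ge2$. Take a nonzero homogeneous $f_0\in J$, and put $\lambda_0=z_1+\dots+z_d$ and $\lambda_i=z_i$. In the free case let $f=f_0\lambda_0\cdots\lambda_d$. In the commutative case let $f=f_0\prod_i\lambda_i^{(i+1)(1+\deg f_0)}$. Set $J'=\C f+\sum_{n>\deg f}J_n$, where $J_n$ is the part of $J$ of degree $n$.

If $J'\circ B=J'$, then $f\circ B\in\C f$. In $f$, each factor $\lambda_i$ is singled out by its position (free case) or by its multiplicity (commutative case). So $\lambda_i\circ B\in\C\lambda_i$ for all $i$, and $B$ is scalar. Hence the only maps taking $J'\circ A^{-1}$ to $J'$ are the multiples of $A$. Admissibility depends only on large degrees, so Theorem \ref{thm:reduction} applies.
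\end{proof}

\section{Division in the translates of an ideal}\label{sec:div}

In Sections \ref{sec:div}--\ref{sec:class} the variables commute.

\subsection{A uniform division lemma}
The method of the next proof is division in weighted coefficient norms near a limiting Gr\"obner basis. It goes back to Grauert, Hironaka and Galligo, and is used in closely related forms in \cite{BD} and \cite[Theorem C]{DFT}. We need a version for pairs, with a computable degree bound.

\begin{lemma}\label{lem:division}
There are an integer $D=D(J)$ and a constant $C_0$ with the following property. Let $w\in\C^d$, let $\ell$ be a polynomial of degree at most one, and let $a,b$ be polynomials with $a\ell-b\in J_w$. Then there are polynomials $u,q$ of degree at most $D$ such that
\[
u\ell-q\in J_w,\quad u(0)=a(0),\quad q(0)=b(0),\quad |u|_1+|q|_1\le C_0(|a|_1+|b|_1).
\]
The integer $D$ can be computed from the Hilbert series of $J$.
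\end{lemma}

\begin{proof}
Let $R=\C[\zeta_0,\zeta_1,\dots,\zeta_d]$ and $F=Re_1\oplus Re_2$, with $\deg e_1=1$ and $\deg e_2=0$. Let $\tilde\ell$ be the linear form in $R$ that homogenizes $\ell$. Let $\tilde J_w\subset R$ be the ideal generated by the polynomials $p(\zeta_0w+\zeta)$, $p\in J$. Put
\[
M(w,\ell)=\{Ue_1+Qe_2:U\tilde\ell-Q\in\tilde J_w\}.
\]
Setting $\zeta_0=1$ identifies the degree $n$ part of this module with the pairs $(u,q)$ such that $\deg u<n$, $\deg q\le n$ and $u\ell-q\in J_w$. Its Hilbert function is $\Theta(n)=\dim R_{n-1}+\dim(JR)_n$, which does not depend on $w$ or $\ell$.

\emph{The degree bound.} Call a monomial submodule of $F$ \emph{$n$-deficient} if it is generated in degrees at most $n$, and its Hilbert function agrees with $\Theta$ up to degree $n$ but not everywhere. For each $n$ there are finitely many of these, and they can be listed. The elements of degree less than $n$ in an $n$-deficient module generate an $(n-1)$-deficient one.

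If such modules existed for every $n$, K\"onig's lemma would give an increasing chain of them. The chain would stabilize at a module with Hilbert function $\Theta$, which is absurd. Let $D\ge1$ be the first integer for which there is no $D$-deficient module. Then every monomial submodule with Hilbert function $\Theta$ is generated in degrees at most $D$.

\emph{The constant.} Suppose that no $C_0$ works. Choose $w_k,\ell_k,a_k,b_k$ with $|a_k|_1+|b_k|_1=1$ for which the constant $k$ fails. After passing to a subsequence, the graded pieces of $M^k=M(w_k,\ell_k)$ converge in their Grassmannians. The limit is a graded submodule $M$ with Hilbert function $\Theta$.

Order the monomials of $F$ lexicographically, first by $e_1>e_2$ and then by $\zeta_0>\dots>\zeta_d$. The initial module of $M$ has Hilbert function $\Theta$, so it is generated by monomials $m_1,\dots,m_s$ of degree at most $D$. Choose homogeneous $G_i\in M$ with leading term $m_i$, and $G_i^k\in M^k$ of the same degree with $G_i^k\to G_i$.

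Give $\zeta_j$ the weight $r_j=\Lambda^{(D+1)^{d-j}}$, give $e_1$ the weight $c=\Lambda^{(D+1)^{d+1}}$, and give $e_2$ the weight $1$. Extend the weights multiplicatively, and let $\|\cdot\|$ be the weighted $\ell^1$ norm on $R$ and on $F$. If $\Lambda>1$ is large, then $\|G_i-m_i\|<\frac12\|m_i\|$ for all $i$. The same then holds for $G_i^k$ when $k$ is large.

Any $G\in F_n$ can be written as $\sum\beta_im_i+G'$, where $\sum\|\beta_i\|\,\|m_i\|\le\|G\|$ and $G'$ lies in the span $W_n$ of the degree $n$ monomials outside the initial module. Replacing $m_i$ by $G_i^k$ leaves an error of norm at most $\frac12\|G\|$. Iterating, we get homogeneous $\alpha_i$ with
\[
G\in\sum\alpha_iG_i^k+W_n,\qquad\sum\|\alpha_i\|\,\|m_i\|\le2\|G\|.
\]
In particular $F_n=M_n^k+W_n$, and this sum is direct by a dimension count. So $G=\sum\alpha_iG_i^k$ whenever $G\in M_n^k$.

Take for $G$ the homogenization of $(a_k,b_k)$ in a large degree $n$. Since $r_0$ is the largest of the $r_j$, we have $\|G\|\le cr_0^n$. Therefore
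\[
|\alpha_i(1,0)|\le r_0^{\deg m_i-n}\|\alpha_i\|\le2cr_0^D.
\]
The pair $(u,q)=\sum\alpha_i(1,0)G_i^k(1,\zeta)$ satisfies $u\ell_k-q\in J_{w_k}$ and agrees with $(a_k,b_k)$ at $0$. It has degree at most $D$ and is bounded independently of $k$. This is a contradiction.
\end{proof}

\subsection{From matrices to polynomials}

\begin{definition}
A Hermitian form $h$ has \emph{property (P)} for $J$ if there is $C$ with the following property. For every $w\in V(J)$ there are polynomials $u,q$ of degree at most $D(J)$ such that
\begin{equation}\label{eq:P}
u(0)=1,\qquad|u|_1+|q|_1\le C,\qquad u(\zeta)\,h(w+\zeta,w)-q(\zeta)\in J_w.
\end{equation}
\end{definition}

Setting $\zeta=0$ shows that $h(w,w)$ is then bounded on the cone $V(J)$, and so vanishes there.

\begin{proposition}\label{prop:poly}
Every $h\in\cN(J)$ has property (P).
\end{proposition}

\begin{proof}
Suppose that (P) fails. Transfer this statement to the real closed field of formal real Puiseux series in a positive infinitesimal $t$, and take $C$ infinitely large. We obtain a zero $w$ of $J$ with complex Puiseux coordinates, for which \eqref{eq:P} has no solution of degree at most $D$ with bounded coefficients. Replacing $t$ by a root of $t$, we may assume $w\in\C((t))^d$. Put $\ell(\zeta)=h(w+\zeta,w)$. Since $h\in\cN_1(J)$, we have $\ell(0)=0$. Choose $k$ so that $g=t^k\ell\in\C[[t]][\zeta]$.

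Let $\fa\subset\C((t))[\zeta]$ be the ideal generated by the polynomials $p(w+\zeta)$, $p\in J$. Its elements vanish at $\zeta=0$. Put $B_0=\C[[t]][\zeta]/(\fa\cap\C[[t]][\zeta])$, and let $(B,\fm)$ be the completion of $B_0$ at the maximal ideal $(t,\zeta)$. Then $t$ is a nonzerodivisor in $B_0$, and hence in $B$. Also $B/(\zeta)=\C[[t]]$.

\emph{Step 1: $g\notin t^kB$.} Otherwise, by faithful flatness of completion, there are $a,b\in\C[[t]][\zeta]$ with $a\notin(t,\zeta)$ and $a\ell-b\in\fa$. Dividing by the unit $a(0)$, we may assume $a(0)=1$. For inputs of a fixed degree, Lemma \ref{lem:division} is a first order statement, so it holds over Puiseux series. It gives a bounded solution of \eqref{eq:P}, which is a contradiction.

By Krull's intersection theorem we can now fix $m$ with $g\notin t^kB+\fm^m$.

\emph{Step 2: a finite quotient.} Let $\mathcal I$ be the family of ideals $\fb\subset B$ for which $B/\fb$ is free of finite rank over $\C[[t]]$. It contains $(\zeta)$ and is closed under finite intersections. We claim that its intersection is zero.

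Let $0\ne f\in B$. By Krull's theorem there are a maximal ideal $\fn$ of $B[1/t]$ and an integer $j$ with $f\notin\fn^j$. Put $\fb=\fn^j\cap B$. The Noetherian domain $B/(\fn\cap B)$ becomes a field when $t$ is inverted, so it has dimension at most one \cite[Theorem 146]{Kap}. Hence $B/(\fb+tB)$ is finite dimensional, and by completeness $B/\fb$ is finite over $\C[[t]]$ \cite[Theorem 8.4]{Mat}. It has no $t$-torsion, so $\fb\in\mathcal I$. This proves the claim.

Choose a decreasing sequence $\fb_j\in\mathcal I$, contained in $(\zeta)$, such that $\fb_j+\fm^j$ is least among the ideals $\fb+\fm^j$ with $\fb\in\mathcal I$. This is possible because $B/\fm^j$ is Artinian. For each $\fb\in\mathcal I$ we have $\bigcap\fb_j\subset\bigcap(\fb+\fm^j)=\fb$, so $\bigcap\fb_j=0$.

Chevalley's lemma \cite[Chapter VIII, Theorem 13]{ZS} states that, in a complete Noetherian local ring, a decreasing sequence of ideals with zero intersection eventually enters each power of the maximal ideal. So some $\fb=\fb_j$ lies in $\fm^m$. The algebra $Z=B/\fb$ is free of some finite rank $n$ over $\C[[t]]$, and $g\notin t^kZ$.

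\emph{Step 3: the matrices.} In $Z[1/t]$ write $\ell=t^{-e}f$, with $e\ge1$ and $f\in Z\setminus tZ$. Because $\ell(0)=0$, the element $f$ maps to zero in $Z/(\zeta)=\C[[t]]$. So multiplication by $f$ on the local Artinian algebra $Z/tZ$ is given by a nonzero nilpotent complex matrix $E$. In particular $\re E\ne0$.

Let $X_i\in M_n(\C[[t]])$ be the matrix of multiplication by $\zeta_i$ on $Z$. The tuple $T=w+X$ commutes and is annihilated by $J$, and $T-w$ is bounded. But $\re h(T,w)=t^{-e}(\re E+O(t))$ is infinitely large. This contradicts \eqref{eq:Nn}, which holds for $n\times n$ matrices with a real constant and so transfers to Puiseux series.
\end{proof}

\section{Algebra isomorphisms induced by linear maps}\label{sec:lin}

We work in the Bargmann--Fock space of entire functions, with norm
\[
\|f\|_F^2=\pi^{-d}\int|f(z)|^2e^{-|z|^2}\,dz
\]
and reproducing kernel $e^{\ip{z,w}}$. Homogeneous polynomials of different degrees are orthogonal. In degree $n$ this norm is $\sqrt{n!}$ times the Drury--Arveson norm, so either norm may be used to define admissibility.

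\subsection{A necessary condition}

\begin{proposition}\label{prop:nec}
If $A$ is admissible for $J$, there is $C$ such that
\[
\|h_A(T,w)\|\le C\|T-w\|^2\qquad(n\ge1,\ T\in V_n(J),\ w\in V(J)).
\]
\end{proposition}

\begin{proof}
Let $J=I\circ A$ and $w\in V(J)$. Evaluation at $w$ has norm $|w|^k$ on the degree $k$ part of $\cF_J$. Under composition with $A$ it corresponds to evaluation at $Aw$ on $\cF_I$. Letting $k\to\infty$ gives $|Aw|=|w|$.

The function $f(z)=e^{\ip{z,Aw}-|w|^2/2}$ has $\|f\|_F=1$. Apply admissibility to its homogeneous components. We get an entire function $G$ with $\|G\|_F\le C$ such that every homogeneous component of $G-f\circ A$ lies in $J$. Put $\Phi(z)=G(z)e^{-\ip{z,w}+|w|^2/2}$. Since $|G(z)|\le Ce^{|z|^2/2}$, we have
\[
|\Phi(z)|\le Ce^{|z-w|^2/2},\qquad\Phi(w)=1,\qquad\Phi(T)=e^{h_A(T,w)}\quad(T\in V_n(J)).
\]
By the Cauchy estimates there is $r>0$, independent of $w$ and $n$, such that $\|e^{h_A(T,w)}-1\|\le1/2$ whenever $\|T-w\|\le r$.

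For such a pair let $Y=h_A(T,w)$. Applying the estimate to $(\sqrt s\,T,\sqrt s\,w)$ gives $\|e^{sY}-1\|\le1/2$ for $0\le s\le1$. Thus $sY=\log e^{sY}$ on $[0,1]$, where the logarithm is given by its power series at $1$: both sides are analytic in $s$ and agree near $0$. Hence $\|Y\|\le\log2$. Rescaling $(T,w)$ gives the result with $C=r^{-2}\log2$.
\end{proof}

\subsection{A Gaussian estimate}
Write $V=V(J)$ and $\delta(x)=\dist(x,V)$. We will use the inequality
\begin{equation}\label{eq:convex}
\lambda(e^s-1)\le e^{\lambda s}-1\qquad(\lambda\ge1,\ s\ge0).
\end{equation}

\begin{lemma}\label{lem:reps}
If $h$ has property (P), there is $K\ge1$ such that the following hold.
\begin{enumerate}
\item[(a)] For each $v\in V$ there is a polynomial $\psi_v$ with $\psi_v-h(\cdot,v)\in J$ and $|\psi_v(z)|\le Ke^{K|z-v|}$ for all $z$.
\item[(b)] For each $x\notin V$ there is $p_x\in J$ with $|1-p_x(z)|\le e^{K|z-x|/\delta(x)}-1$ for all $z$.
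\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is $K_0$ such that all pairs in \eqref{eq:P} satisfy $|1-u(\zeta)|\le e^{K_0|\zeta|}-1$ and $|q(\zeta)|\le K_0e^{K_0|\zeta|}$. Put $\ell(\zeta)=h(v+\zeta,v)$. For $j\ge0$, take the pair $u,q$ belonging to the point $2^{-j}v$, and set $u_j(\zeta)=u(2^{-j}\zeta)$ and $q_j(\zeta)=4^jq(2^{-j}\zeta)$. Since $J$ is homogeneous, $\ell\equiv q_j+(1-u_j)\ell$ modulo $J_v$. Thus, with $\Pi_j=\prod_{i<j}(1-u_i)$, we have for every $m$
\[
\ell\equiv\sum_{j<m}\Pi_jq_j+\Pi_m\ell\pmod{J_v}.
\]
By \eqref{eq:convex}, $|1-u_i|\le\frac18\exp(8K_02^{-i}|\zeta|)$, and so $|\Pi_j|\le8^{-j}e^{16K_0|\zeta|}$. For large $m$, the right side of the congruence is therefore bounded by $(2K_0+1)e^{17K_0|\zeta|}$. Now put $\zeta=z-v$.

(b) Let $\rho=\delta(x)/(2\sqrt d)$ and $w=x/\rho$. Then $J_w$ has no common zero on the closed unit polydisc. That polydisc is the maximal ideal space of the Banach algebra obtained by completing $\C[\zeta]$ in the norm $|\cdot|_1$. So $J_w$ is dense in this algebra, and there is $b\in J_w$ with $b(0)=1$ and $|b|_1\le2$. Lemma \ref{lem:division}, with $a=\ell=0$, gives $q\in J_w$ of degree at most $D$ with $q(0)=1$ and $|q|_1\le2C_0$. Take $p_x(z)=q((z-x)/\rho)$.
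\end{proof}

The following estimate is the heart of the proof. Its point is that the constant does not depend on the degree of $f$.

\begin{lemma}\label{lem:gauss}
Suppose that $h(v,v)=0$ on $V$, and that (a) and (b) of Lemma \ref{lem:reps} hold. There is $C$, depending only on $d$, $K$ and $\|H\|$, such that every polynomial $f$ orthogonal to $J$ in the Bargmann--Fock space satisfies
\[
\Big|\int h(x,x)|f(x)|^2e^{-|x|^2}dx\Big|\le C\int|f(x)|^2e^{-|x|^2}dx.
\]
\end{lemma}

\begin{proof}
Put $F(x)=|f(x)|e^{-|x|^2/2}$. Let $G$ be the convolution of $F$ with the integrable function $\exp(Ke^K|z|-|z|^2/2)$, so that $\|G\|_{L^2}\le C\|F\|_{L^2}$. For a polynomial $\psi$ let
\[
\Lambda_\psi(x)=\pi^{-d}\int f(z)\overline{\psi(z)}e^{\ip{x,z}}e^{-|z|^2}dz.
\]
Since $f\perp J$, this depends only on $\psi$ modulo $J$. The reproducing formula gives $\Lambda_1=f$. Differentiating it gives $\Lambda_{\ip{\cdot,a}}=\partial_af$, where $\partial_a=\sum a_i\,\partial/\partial x_i$. Moreover
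\begin{equation}\label{eq:kernel}
|\Lambda_\psi(x)|e^{-|x|^2/2}\le\int F(z)|\psi(z)|e^{-|z-x|^2/2}dz.
\end{equation}

First take $\psi=(1-p_x)^{\lfloor\delta(x)\rfloor}$, or $\psi=1$ if $\delta(x)<1$. Then $\psi\equiv1$ modulo $J$. By \eqref{eq:convex} with $\lambda=e^K$, we have $|\psi(z)|\le e^{K-K\delta(x)}\exp(Ke^K|z-x|)$. So \eqref{eq:kernel} yields
\begin{equation}\label{eq:conc}
F(x)\le Ce^{-K\delta(x)}G(x).
\end{equation}
Next take $\psi=\psi_v$, which is congruent to $h(\cdot,v)=\ip{\cdot,Hv}$. This yields
\begin{equation}\label{eq:deriv}
|\partial_{Hv}f(x)|e^{-|x|^2/2}\le Ce^{K|x-v|}G(x)\qquad(v\in V).
\end{equation}

Let $\{\chi_j\}$ be a partition of unity on $\C^d$ made of the translates, by $j\in\mathbb Z^{2d}$, of one nonnegative smooth function with compact support. Let $v_j\in V$ be a nearest point to $j$. Then $|x-v_j|\le\delta(x)+C$ on the support of $\chi_j$. With Wirtinger derivatives,
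\[
h(v,x)F(x)^2=\partial_{Hv}f(x)\,\overline{f(x)}e^{-|x|^2}-\partial_{Hv}(F^2)(x).
\]
Use this and \eqref{eq:expand} with $v=v_j$, multiply by $\chi_j$, and integrate by parts. We obtain
\begin{align*}
\int h(x,x)F^2={}&\int\sum_j\chi_j\,h(x-v_j,x-v_j)F^2
+2\re\int\sum_j\chi_j\,(\partial_{Hv_j}f)\,\bar f\,e^{-|x|^2}\\
&+2\re\int\sum_j(\partial_{Hv_j}\chi_j)F^2.
\end{align*}
All sums and integrals converge absolutely, because $F$ has Gaussian decay.

The first integrand is at most $C(1+\delta)^2F^2$ in modulus. By \eqref{eq:deriv}, the second is at most $Ce^{K\delta}GF$. For the third, the identity $\sum\chi_j=1$ gives
\[
\Big|\sum_j\partial_{Hv_j}\chi_j(x)\Big|=\Big|\sum_j\partial_{H(v_j-x)}\chi_j(x)\Big|\le C(1+\delta(x)).
\]
By \eqref{eq:conc}, all three integrands are bounded by $CG^2$.
\end{proof}

\subsection{A sufficient condition}

\begin{theorem}\label{thm:suff}
If $A\in GL_d(\C)$ and $h_A$ has property (P) for $J$, then $A$ is admissible for $J$.
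\end{theorem}

\begin{proof}
Let $h=h_A$ and $I=J\circ A^{-1}$. For $0\le s\le1$ let $A_s=(1-s+sA^*A)^{1/2}$, so that $|A_sz|^2=|z|^2+s\,h(z,z)$. Fix a homogeneous polynomial $f$ of degree $n$, and put
\[
\phi(s)=\min_{p\in J_n}\int|f-p|^2e^{-|A_sz|^2}dz.
\]
Then $\phi(0)=\pi^dn!\,\|f\|_J^2$ and $\phi(1)=\pi^dn!\,|\det A|^{-2}\|f\circ A^{-1}\|_I^2$.

The minimizing polynomial $f_s=f-p_s$ depends smoothly on $s$. It is orthogonal to $J$ for the weight $e^{-|A_sz|^2}$. Since its derivative in $s$ lies in $J_n$, we get
\[
\phi'(s)=-\int h(z,z)|f_s(z)|^2e^{-|A_sz|^2}dz.
\]
Change variables by $A_s$. The norms of $A_s$ and $A_s^{-1}$ are bounded uniformly in $s$. So the ideal $J\circ A_s^{-1}$ and the form $h(A_s^{-1}\cdot,A_s^{-1}\cdot)$ satisfy (a) and (b) of Lemma \ref{lem:reps} with one constant for all $s$. Lemma \ref{lem:gauss} gives $|\phi'(s)|\le C\phi(s)$, with $C$ independent of $s$, $n$ and $f$. Hence $e^{-C}\phi(0)\le\phi(1)\le e^C\phi(0)$.
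\end{proof}

\section{Classification of the algebras}\label{sec:class}

\subsection{The general commutative case}

\begin{theorem}\label{thm:linear}
Let $J\subset\C[z]$ be a homogeneous ideal and let $A\in GL_d(\C)$. The following are equivalent.
\begin{enumerate}
\item $A$ is admissible for $J$.
\item $A$ preserves length to second order on every $V_n(J)$, with one constant.
\item $A$ preserves length to second order on $V_{N(J)}(J)$.
\item $h_A\in\cN(J)$.
\item $h_A$ has property (P) for $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:nec} and Lemma \ref{lem:linearize} give (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Lemma \ref{lem:linearize} and the definition of $N(J)$ give (3)$\Rightarrow$(4). The implication (4)$\Rightarrow$(5) is Proposition \ref{prop:poly}, and (5)$\Rightarrow$(1) is Theorem \ref{thm:suff}.
\end{proof}

Together with Theorem \ref{thm:reduction}, this proves our main result.

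\begin{theorem}\label{thm:main}
Let $I,J\subset\C[z_1,\dots,z_d]$ be any proper homogeneous ideals, and let $N=N(J)$. Then $\cA_I$ and $\cA_J$ are isomorphic as algebras if and only if there are $A\in GL_d(\C)$ and $C>0$ such that $J=I\circ A$ and
\[
\big|\,\|AT\|^2-\|T\|^2\,\big|\le C\dist(T,V(J))^2\qquad\text{for all }T\in V_N(J).
\]
In that case $f\mapsto f\circ A$ is an isomorphism, and it is implemented by a similarity.
\end{theorem}

\subsection{Radical ideals}
The next proposition shows that Theorem \ref{thm:main} contains \cite[Theorem 8.5]{DRS} and its extension by Hartz \cite{Hartz}. The proof does not use Hartz's theorem on sums of Fock spaces.

\begin{proposition}
If $J$ is radical, then $N(J)=1$.
\end{proposition}

\begin{proof}
Let $h\in\cN_1(J)$. By \cite[Proposition 7.6]{DRS}, a linear map that preserves length on a homogeneous variety is isometric on the span of each irreducible component. Apply this to $(1+\eps H)^{1/2}$ for small $\eps>0$. It follows that $V(J)$ lies in a finite union $W$ of subspaces, on each of which $h$ vanishes identically. Since $J$ is radical, it contains the vanishing ideal $I(W)$.

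So it suffices to prove that $\|h(T,w)\|\le C\|T-w\|^2$ for $T\in V_n(I(W))$ and $w\in W$. We use induction on $d$, the case $d=0$ being trivial. By homogeneity and compactness, we may assume that $w$ and $T$ are close to a given unit vector $w_0\in W$.

Let $W'$ be the union of those subspaces that contain $w_0$. Choose a polynomial $p$ that vanishes on the others and has $p(w_0)=1$. Then $w\in W'$ and $p(T)$ is invertible. Since $pI(W')\subset I(W)$, we get $T\in V_n(I(W'))$.

The linear form $h(\cdot,w_0)$ vanishes on $W'$, and hence at $T$. Therefore $h(T,w)=h(QT,Qw)$, where $Q$ is the orthogonal projection onto $w_0^\perp$. We have $QW'\subset W'$ and $QT\in V_n(I(QW'))$. The inductive hypothesis, applied in $w_0^\perp$, finishes the proof.
\end{proof}

\subsection{Tangent spaces and rigidity}
For $w\in V(J)$ let $\Tan_w=\bigcap_{p\in J}\ker dp_w$. This is the Zariski tangent space of the scheme defined by $J$, and it contains $w$.

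\begin{proposition}\label{prop:tangent}
If $h\in\cN_2(J)$, then
\begin{equation}\label{eq:tangent}
h(\tau,w)=0\qquad(w\in V(J),\ \tau\in\Tan_w).
\end{equation}
Conversely, if $\dim\Tan_w$ is locally constant on $V(J)\setminus\{0\}$, then \eqref{eq:tangent} implies $h\in\cN(J)$. In particular this applies when $\dim V(J)\le1$, and to every $J\subset\C[x,y]$.
\end{proposition}

\begin{proof}
For the first assertion, take $T=w+\eps\tau E$, where $E$ is the $2\times2$ nilpotent Jordan block, and let $\eps\to0$.

For the converse, fix a unit vector $w_0\in V(J)$. Choose $p_1,\dots,p_r\in J$ whose differentials form a basis of the annihilator of $\Tan_w$ for all $w\in V(J)$ near $w_0$. Then $h(\cdot,w)=\sum c_i(w)(dp_i)_w$ with locally bounded coefficients. The polynomial $h(\cdot,w)-\sum c_i(w)p_i$ vanishes to second order at $w$, and it has bounded degree and bounded coefficients. Evaluating it at $T$ gives \eqref{eq:Nn} for $w$ near $w_0$ and $\|T-w\|\le1$. Compactness and homogeneity give the general case.
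\end{proof}

\begin{corollary}
Let $J$ be principal and not radical. If $\cA_I\cong\cA_J$, then $\cA_I$ and $\cA_J$ are unitarily equivalent.
\end{corollary}

\begin{proof}
Let $J=(f)=I\circ A$ with $A$ admissible, and let $g$ be irreducible with $g^2\mid f$. Then $\Tan_w=\C^d$ on $V(g)$, so $A^*A-1$ annihilates $V(g)$. If $g$ is not linear, then $V(g)$ spans $\C^d$ and $A$ is unitary.

If $g$ is linear, then $h_A(z,z)=c|g(z)|^2$. Since this vanishes on $V(J)$, either $c=0$ or $f$ is a scalar multiple of a power of $g$. In the last case $I$ and $J$ are generated by equal powers of linear forms. In every case the two ideals differ by a unitary change of variables.
\end{proof}

\begin{example}\label{ex:noniso}
Let $J$ and $A$ be as in Example \ref{ex:b}. Let $J'$ be given by Lemma \ref{lem:rigidify}, and put $I'=J'\circ A^{-1}$. If $cA$ is admissible for $J$, then it preserves length on $V(J)$, so $|c|=1$ and $h_{cA}=h_A\notin\cN(J)$. This contradicts Theorem \ref{thm:linear}. Hence $\cA_{I'}\not\cong\cA_{J'}$.

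On the other hand, $J$ and $J'$ agree in large degrees, so they annihilate the same commuting tuples $T$ among those for which $\ip{T,w}$ is invertible. Thus $\cN_b(J')=\cN_b(J)$, and $A$ preserves length to second order on $V_b(J')$. So no single matrix size works for all ideals in four variables. Moreover, \eqref{eq:tangent} is not sufficient in general.

A commuting matrix tuple is similar to a strict row contraction exactly when its joint spectrum lies in the open ball. So $A$ also maps the similarity envelope of the noncommutative variety of $J'$ onto that of $I'$. Thus the bi-Lipschitz condition in \cite[Theorem 1.1]{SSS} cannot be omitted (see also Theorem \ref{thm:wot}).
\end{example}

\section{Decidability of the isomorphism problem}\label{sec:dec}

In this section the input consists of $d$ and two finite sets of homogeneous polynomials with rational coefficients, which generate $I$ and $J$.

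\subsection{The commutative case}

\begin{theorem}\label{thm:dec}
For commuting variables, there is an algorithm that decides whether $\cA_I\cong\cA_J$.
\end{theorem}

\begin{proof}
Compute $D(J)$. By Theorems \ref{thm:reduction} and \ref{thm:linear}, we must decide whether there is an invertible $A$ such that $J=I\circ A$ and $h_A$ has property (P). The equality of ideals need only be checked up to the largest degree of a generator. So this is a first order sentence over $\mathbb R$, and Tarski's algorithm applies.
\end{proof}

\subsection{The noncommutative case}
We encode a Turing machine by relations between words, following Post \cite{Post}. The relations are arranged so that halting controls the norm of a fixed linear substitution.

\begin{theorem}\label{thm:undec}
For noncommuting variables, there is no algorithm that decides whether $\cA_I\cong\cA_J$.
\end{theorem}

\begin{proof}
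Consider a deterministic Turing machine whose tape is infinite to the right. Let $\Gamma$ be its tape alphabet, $\square$ its blank symbol and $q_0$ its initial state. Let $q_f$ be its halting state, which has no instructions. It is undecidable whether the machine reaches $q_f$ from the blank tape. A \emph{configuration} is a word over $\Gamma$ in which one letter $a$ has been replaced by a symbol $[qa]$, recording the state $q$ and the position of the head.

Take as variables the letters of $\Gamma$, the symbols $[qa]$, and four more letters $s,t,b,e$. Let $d$ be their number. Let $J$ be generated by the following homogeneous polynomials:
\begin{enumerate}
\item $st-ts$, and $xs$ for every variable $x\ne t$;
\item $stt-b[q_0\square]e$;
\item for each instruction $(q,a)\mapsto(q',a',\text{right})$, the elements $[qa]x-a'[q'x]$ for $x\in\Gamma$, and $[qa]et-a'[q'\square]e$;
\item for each instruction $(q,a)\mapsto(q',a',\text{left})$, the elements $x[qa]-[q'x]a'$ for $x\in\Gamma$;
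\item $[q_fa]$ for $a\in\Gamma$.
\end{enumerate}
As orthonormal variables we use $t$ and the multiples $x/d$ of the variables $x\ne t$. This keeps all coefficients rational. A linear functional $\xi$ on the span of the words of length $n$ then has norm
\[
\|\xi\|^2=\sum_\omega|\xi(\omega)|^2d^{-2\nu(\omega)},
\]
where $\nu(\omega)$ is the number of letters of $\omega$ other than $t$.

Let $\alpha(f)=f\circ A$ be the substitution that sends $t$ to $t+s$ and fixes the other variables. By duality, $A$ is admissible for $J$ if and only if $\|\xi\circ\alpha\|$ and $\|\xi\|$ are uniformly comparable for all such $\xi$ that annihilate $J$.

By (1), a word lies in $J$ if it has a letter other than $t$ anywhere to the left of an $s$. In particular this holds for every word that contains $s$ twice. Hence $\xi\circ\alpha=\xi+\xi'$, where $\xi'$ vanishes on words containing $s$. On any other word $\omega$ we have $\xi'(\omega)=\sum\xi(\omega')$, summed over the words $\omega'$ obtained from $\omega$ by changing one $t$ to $s$.

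\emph{Suppose that the machine halts.} Running it by means of (2)--(5) shows that $st^k\in J$ for some $k$, and so $t^ks\in J$. Thus $\xi(\omega')=0$ unless $s$ is among the first $k$ letters of $\omega'$. Each $\omega'$ comes from just one $\omega$. The Cauchy--Schwarz inequality therefore gives $\|\xi'\|\le d\sqrt k\,\|\xi_1\|$, where $\xi_1$ is the restriction of $\xi$ to the words containing $s$. This is also the restriction of $\xi\circ\alpha$ to those words. So
\[
\|\xi\circ\alpha-\xi\|\le d\sqrt k\,\min(\|\xi\|,\|\xi\circ\alpha\|),
\]
and $A$ is admissible.

\emph{Suppose that the machine does not halt.} Let $\Omega_n$ be the set of words of length $n$ of the form $t^ist^j$ or $t^ibcet^j$, where $c$ is a configuration from which $q_f$ is never reached. None of these words contains a monomial generator of $J$. Because the machine is deterministic, $\Omega_n$ is closed under replacing either term of a binomial generator by the other. So the indicator function $\xi_n$ of $\Omega_n$ annihilates $J$.

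In a word of $\Omega_n$ the letters other than $t$ are consecutive. Hence
\[
\|\xi_n\|^2\le n\sum_{k\ge1}d^kd^{-2k}\le n,\qquad\text{whereas}\qquad\|\xi_n\circ\alpha\|\ge\xi_n(\alpha(t^n))=n.
\]
So $\lambda A$ is not admissible when $|\lambda|=1$. It is not admissible when $|\lambda|\ne1$ either, since the functional that extracts the coefficient of $t^n$ annihilates $J$ and is fixed by $\alpha$.

Finally, form $J'$ as in Lemma \ref{lem:rigidify}, with $f_0=ss$. It is generated by $f$ and a basis of $J_{1+\deg f}$, so generators can be computed from the machine. The algebras of $J'$ and $J'\circ A^{-1}$ are isomorphic if and only if the machine halts.
\end{proof}

\section{The \wot-closed algebras}\label{sec:wot}

\begin{theorem}\label{thm:wot}
Let $I,J\subset P$ be homogeneous ideals. Every algebra isomorphism from $\cL_I$ onto $\cL_J$ is bounded, and $\cL_I\cong\cL_J$ if and only if $\cA_I\cong\cA_J$. Consequently Theorems \ref{thm:reduction}, \ref{thm:main}, \ref{thm:dec} and \ref{thm:undec} hold for the \wot-closed algebras.
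\end{theorem}

\begin{proof}
The algebra $\cL_J$ is a quotient of $\cL_d$ \cite{DP1}, and the decomposition $a=p(L)+\sum L_\omega a_\omega$ holds in $\cL_d$ \cite{DP2}. So the proof of Proposition \ref{prop:cont} applies without change.

If $\cL_I$ and $\cL_J$ are boundedly isomorphic, then by \cite[Theorem 1.1]{SSS} there is a bounded isomorphism given by composition with a linear map. It is graded, so it carries $\cA_I$ onto $\cA_J$. Conversely, if $\cA_I\cong\cA_J$, then Theorem \ref{thm:reduction} provides a similarity, and this extends to the \wot-closures.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BD} C. Bruce and A. Dor-On, \emph{A proof of the Arveson--Douglas conjecture}, arXiv:2611.37464.

\bibitem{DP1} K. R. Davidson and D. R. Pitts, \emph{Nevanlinna--Pick interpolation for non-commutative analytic Toeplitz algebras}, Integral Equations Operator Theory \textbf{31} (1998), 321--337.

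\bibitem{DP2} K. R. Davidson and D. R. Pitts, \emph{The algebraic structure of non-commutative analytic Toeplitz algebras}, Math. Ann. \textbf{311} (1998), 275--303.

\bibitem{DRS} K. R. Davidson, C. Ramsey and O. M. Shalit, \emph{The isomorphism problem for some universal operator algebras}, Adv. Math. \textbf{228} (2011), 167--218.

\bibitem{DFT} L. Ding, X. Fang and X. Tang, \emph{The homogeneous Arveson--Douglas theorem}, arXiv:2611.41335.

\bibitem{DM} A. Dor-On and D. Markiewicz, \emph{Operator algebras and subproduct systems arising from stochastic matrices}, J. Funct. Anal. \textbf{267} (2014), 1057--1120.

\bibitem{Hartz} M. Hartz, \emph{Topological isomorphisms for some universal operator algebras}, J. Funct. Anal. \textbf{263} (2012), 3564--3587.

\bibitem{HS} M. Hartz and O. M. Shalit, \emph{Tensor algebras of subproduct systems and noncommutative function theory}, arXiv:2212.12729.

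\bibitem{KS} E. T. A. Kakariadis and O. M. Shalit, \emph{On operator algebras associated with monomial ideals in noncommuting variables}, J. Math. Anal. Appl. \textbf{472} (2019), 738--813.

\bibitem{Kap} I. Kaplansky, \emph{Commutative Rings}, revised edition, University of Chicago Press, 1974.

\bibitem{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{Post} E. L. Post, \emph{Recursive unsolvability of a problem of Thue}, J. Symbolic Logic \textbf{12} (1947), 1--11.

\bibitem{SSS} G. Salomon, O. M. Shalit and E. Shamovich, \emph{Algebras of noncommutative functions on subvarieties of the noncommutative ball: the bounded and completely bounded isomorphism problem}, J. Funct. Anal. \textbf{278} (2020), 108427; arXiv:1806.00410.

\bibitem{SS} O. M. Shalit and B. Solel, \emph{Subproduct systems}, Doc. Math. \textbf{14} (2009), 801--868.

\bibitem{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra}, Vol. II, Van Nostrand, 1960.

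\end{thebibliography}

\end{document}
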